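\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\K{\mathbb{K}}
\newcommand\bM{\mathbf{M}}
\newcommand\bN{\mathbf{N}}
\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\hL{\widehat{L}}
\newcommand\tL{\widetilde{L}}
\newcommand\ev{\mathrm{ev}}
\newcommand\rat{\mathrm{rat}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
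\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local Weyl modules for arbitrary EMAs]{Local Weyl modules for arbitrary \\ equivariant map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine scheme of finite type, $\g$ a finite-dimensional Lie algebra, and $\Gamma$ a finite group acting on both. Fourier, Khandai, Kus and Savage constructed local Weyl modules for the resulting \emph{equivariant map algebra}, with a tensor product property and a homological characterization, when $\g$ is semisimple, $\Gamma$ is abelian, and $\Gamma$ acts freely on $X$. We remove all three hypotheses.

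This follows from a criterion that makes no reference to highest weights. Let $V$ be an irreducible module and $S$ any finite set of other irreducible modules. We determine exactly when there is a largest finite-dimensional module with head $V$ and remaining composition factors in $S$. The only obstructions are limits of one-parameter families of irreducible modules with nonzero first cohomology.
\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section*{Introduction}

Finite-dimensional representations of a loop algebra need not be completely reducible, and a basic question is how large a module with a given irreducible head can be. Chari and Pressley \cite{CP01} showed that each irreducible module is the head of a largest finite-dimensional highest weight module, its \emph{local Weyl module}. Feigin and Loktev \cite{FL04} extended this to the algebras $\g \otimes A$, where $A$ is the coordinate ring of an affine variety. Chari, Fourier and Khandai \cite{CFK} then characterized these modules by the vanishing of certain $\Hom$ and $\Ext^1$ groups.

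Now let a finite group $\Gamma$ act on a finite-dimensional Lie algebra $\g$ and on $X = \Spec A$, with $A$ finitely generated. The irreducible finite-dimensional modules of the \emph{equivariant map algebra} $L = (\g \otimes A)^\Gamma$ were classified in \cite{NSS} without further hypotheses. Local Weyl modules for $L$ were introduced by Fourier, Khandai, Kus and Savage \cite{FKKS} under three assumptions: $\g$ is semisimple, $\Gamma$ is abelian, and $\Gamma$ acts freely on $X$. They ordered the irreducible modules by a height function, and proved a tensor product property and a homological characterization \cite[Th.~4.5]{FKKS}. They asked whether their results extend to actions that are not free.

Later work has dealt with particular classes of algebras. Global Weyl modules were defined in considerable generality in \cite{FMS,MNS}, but the local theory of \cite{FMS} again requires a free abelian action. Actions on the affine line that fix the origin have been studied in depth. They give twisted current algebras \cite{FK,CIK}, algebras attached to Borel--de Siebenthal pairs \cite{CKO}, and Iwahori and parahoric algebras \cite{FKMO,FKM}. For Lie algebras with a distinguished semisimple subalgebra, local Weyl modules are interpreted as proper standard modules in \cite{Kho,DM}.

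Two difficulties arise in general. Near a point $x$ with nontrivial stabilizer $\Gamma_x$, the algebra $L$ no longer looks like $\g \otimes A$, so finite-dimensionality cannot be imported from the untwisted case. Moreover, the isotropy algebra $\g^x = \g^{\Gamma_x}$ need not be semisimple, so it is not clear how the irreducible modules should be ordered. We therefore treat all orders at once. Given an irreducible module $V$ and a set $S$ of other irreducible modules, we ask for a largest finite-dimensional module $W(V,S)$ with head $V$ and remaining composition factors in $S$.

To state the answer, call $M$ a \emph{limit module} if it is the special fibre of a nonconstant formal one-parameter family of $L$-modules whose generic fibre is irreducible and has nonzero first cohomology (Definition~\ref{def:limit}). Up to composition factors, there are finitely many limit modules at each point of $X$ (Proposition~\ref{prop:arcs}). Our main result, Theorem~\ref{theo:main}, says that for finite $S$
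\[
  W(V,S) \text{ exists} \iff
  \begin{array}{l}
    \text{for every limit module $M$, the module $V \otimes M$} \\
    \text{has a composition factor outside $S$.}
  \end{array}
\]
For infinite $S$ one adds the evidently necessary condition that only finitely many members of $S$ occur in the modules in question. The theorem holds for every Lie algebra that is finitely generated as a module over a finitely generated commutative algebra.

The criterion has three main consequences. First, define the height using only the semisimple quotients of the algebras $\g^x$. Then every irreducible module of every equivariant map algebra as above has a local Weyl module, and the tensor product property and homological characterization hold (Theorem~\ref{theo:height}). This answers the question of \cite{FKKS}. Second, the height cannot be refined at will. For a reflection of the plane, no total order on the irreducible modules admits local Weyl modules (Example~\ref{eg:reflection}), and we determine when the order by length of highest weights does (Corollary~\ref{cor:length}). Third, $V$ need not be highest in any sense. If $\g$ is simple and $V$ is a nontrivial irreducible evaluation module of $\g \otimes A$ at $x$, then $W(V,S)$ exists for \emph{every} finite set $S$ of other irreducible evaluation modules at $x$ (Corollary~\ref{cor:free}). To our knowledge this is new even for $A = k[t]$.

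The proof uses neither Garland's identities nor the untwisted theory. If $W(V,S)$ does not exist, we construct an infinite-dimensional topological module all of whose proper quotients are finite-dimensional. An extreme weight space then supplies an endomorphism that turns a submodule of finite codimension into a one-parameter family. The argument does not give the dimensions or characters of the modules $W(V,S)$, and it would be interesting to find these.

Here is the plan of the paper. Section~\ref{sec:background} describes the irreducible modules and extends the twisting functors to arbitrary actions. Section~\ref{sec:weyl} defines the modules $W(V,S)$ and reduces their existence to a local question. Limit modules are introduced in Section~\ref{sec:limit}, and the criterion is proved in Section~\ref{sec:existence}. We apply it to the height function in Section~\ref{sec:height} and to other orders in Section~\ref{sec:orders}.

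\section{Irreducible representations and twisting functors} \label{sec:background}

In this section, we fix notation and describe an equivariant map algebra near a point. The ground field $k$ is algebraically closed of characteristic zero. Let a finite group $\Gamma$ act by automorphisms on a finite-dimensional Lie algebra $\g$ and on a finitely generated commutative unital algebra $A$. By Noether's finiteness theorem, $R = A^\Gamma$ and $L = (\g \otimes A)^\Gamma$ satisfy the following assumption. It is all that we use, except in statements that mention $\g$ or $\Gamma$.

\begin{assumption} \label{ass}
  $R$ is a finitely generated commutative unital $k$-algebra, and $L$ is a Lie algebra over $R$ that is finitely generated as an $R$-module.
\end{assumption}

Modules are modules over $L$ viewed as a Lie algebra over $k$. We write $\cF$ for the category of finite-dimensional modules, and irreducible modules are always finite-dimensional. The one-dimensional module given by a character $\chi$ is $k_\chi$. Enveloping algebras are denoted by $\cU$.

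For a maximal ideal $\fp$ of $R$, let $\cF_\fp \subseteq \cF$ consist of the modules annihilated by $\fp^n L$ for some $n$. These are the continuous finite-dimensional modules of the completion $\hL_\fp = \varprojlim L/\fp^n L$. Let $\fl_\fp$ be the largest semisimple quotient of $L/\fp L$. Since $\fp L/\fp^n L$ is nilpotent, it is also the largest semisimple quotient of $L/\fp^n L$. Each $\fp^i L/\fp^{i+1}L$ is a quotient of a sum of copies of $L/\fp L$, so every composition factor of the adjoint module $L/\fp^n L$ occurs in $L/\fp L$.

An ideal of finite codimension in $R$ contains $\prod_{\fp \in P} \fp^n$ for some $n$ and some finite set $P$ of maximal ideals. The Chinese remainder theorem gives
\begin{equation} \label{eq:crt} \textstyle
  L \big/ \big( \prod_{\fp \in P} \fp^n \big) L \cong \bigoplus_{\fp \in P} L/\fp^n L.
\end{equation}

\begin{lemma} \label{lem:central}
  For each $M \in \cF$ there is an ideal $I \subseteq R$ of finite codimension such that $IL$ acts on $M$ by $L$-module endomorphisms.
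\end{lemma}

\begin{proof}
  Let $\xi_1,\dots,\xi_r$ generate $L$ over $R$. The elements $a \in R$ such that all $a\xi_i$ annihilate $M$ form a subspace $B$ of finite codimension. For $a \in B$, $b \in R$ and $\eta \in L$, the element $[ba\xi_i,\eta] = [a\xi_i,b\eta]$ annihilates $M$. So we can take $I = RB$.
\end{proof}

For equivariant map algebras, the next result is a form of \cite[Th.~5.5]{NSS}. See also \cite{Lau}.

\begin{proposition} \label{prop:irreducibles}
  Every irreducible module can be written uniquely as $V \cong k_\chi \otimes \bigotimes_\fp V_\fp$, where $V_\fp$ is an irreducible $\fl_\fp$-module, trivial for all but finitely many $\fp$.
\end{proposition}

\begin{proof}
  We must take $\chi = \tr_V/\dim V$. On $V \otimes k_{-\chi}$ the algebra $L$ acts irreducibly by traceless operators, so its image is semisimple. By Lemma~\ref{lem:central}, some $IL$ acts by traceless scalars, that is, by zero. Now apply \eqref{eq:crt}.
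\end{proof}

Let $X_\rat$ be the set of closed points of $X = \Spec A$. For $x \in X_\rat$, let $\fm_x$ be its maximal ideal, $\widehat A_x$ the completed local ring, $\Gamma_x$ the stabilizer, and $\g^x = \g^{\Gamma_x}$. Let $\ev_x : (\g \otimes A)^\Gamma \to \g^x$ be evaluation at $x$. We write $\cF^\Gamma_x$ for $\cF_\fp$, where $\fp = \fm_x \cap A^\Gamma$. The following routine observation replaces the twisting and untwisting functors of \cite[Th.~2.10]{FKKS}. For curves, compare \cite{DKL}.

\begin{proposition}[Twisting functor] \label{prop:twisting}
  We have $\hL_\fp \cong (\g \otimes \widehat A_x)^{\Gamma_x}$. Restriction from $(\g \otimes A)^{\Gamma_x}$ to $(\g \otimes A)^\Gamma$ is an isomorphism of categories $\bT_x : \cF_x^{\Gamma_x} \to \cF_x^\Gamma$.
\end{proposition}

\begin{proof}
  Averaging over $\Gamma$ gives $L/\fp^n L = (\g \otimes A/\fp^n A)^\Gamma$. The $\fp$-adic completion of $A$ is $\prod_{x' \in \Gamma \cdot x} \widehat A_{x'}$, and $\Gamma$ permutes the factors transitively. So projection to the factor at $x$ identifies $\hL_\fp$ with $(\g \otimes \widehat A_x)^{\Gamma_x}$ as a topological Lie algebra. Replacing $\Gamma$ by $\Gamma_x$ gives the same completion, and the second statement follows.
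\end{proof}

Thus $\hL_\fp$ is the semidirect product of $\g^x$ and a pronilpotent ideal. In particular, $\ev_x$ is surjective and $\fl_\fp = \g^x/\rad \g^x$. Filtering $\g \otimes \widehat A_x$ by powers of $\fm_x$ shows that every composition factor of the adjoint module $L/\fp L$ is a composition factor of $\ev_x^* \g$.

\section{Local Weyl modules} \label{sec:weyl}

In this section, we define local Weyl modules relative to a set of irreducible modules and collect their formal properties. The definition follows that of a proper standard module (see, for example, \cite{Kho}).

Let $V$ be irreducible. We call $M \in \cF$ \emph{$V$-headed} if it has a unique maximal submodule, the quotient by this submodule is $V$, and $V$ occurs only once as a composition factor of $M$. A nonzero quotient of such a module is $V$-headed. So is a nonsplit extension of it by an irreducible module $U \not\cong V$, because $U$ then lies in every maximal submodule.

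A $V$-headed module $M$ has only scalar endomorphisms. Indeed, after subtracting a scalar, an endomorphism maps $M$ into its maximal submodule. Its image is then a quotient of $M$ in which $V$ does not occur, and so is zero.

Throughout, $S$ is a set of isomorphism classes of irreducible modules with $V \notin S$. We write $\langle S \rangle$ for the class of modules in $\cF$ with all composition factors in $S$.

\begin{definition}[Local Weyl module] \label{def:weyl}
  A \emph{$(V,S)$-module} is a module in $\cF$ in which $V$ occurs once and all other composition factors lie in $S$. Let $\cH(V,S)$ be the class of $V$-headed $(V,S)$-modules. The \emph{local Weyl module} $W(V,S)$, if it exists, is a member of $\cH(V,S)$ of which every member is a quotient.
\end{definition}

So $W(V,S)$ is finite-dimensional by definition, and it is unique up to isomorphism.

\begin{lemma} \label{lem:formal}
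  \begin{enumerate}
    \item \label{it:lift} Suppose $T \in \cF$ has $V$ as a quotient and $\Ext^1(T,U) = 0$ for all $U \in S$. Then every member of $\cH(V,S)$ is a quotient of $T$.
    \item \label{it:bounded} $W(V,S)$ exists if and only if the members of $\cH(V,S)$ have bounded dimension.
    \item \label{it:char} A $(V,S)$-module $M$ is the local Weyl module if and only if $\Hom(M,U) = \Ext^1(M,U) = 0$ for all $U \in S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $M \in \cH(V,S)$ have maximal submodule $N$. In \eqref{it:lift} we have $\Ext^1(T,N) = 0$. So $T \to V$ lifts to a map $T \to M$, which is surjective since its image is not contained in $N$.

  A $(V,S)$-module $M$ is $V$-headed exactly when $\Hom(M,U) = 0$ for all $U \in S$. A member of $\cH(V,S)$ of maximal dimension has no nonsplit extension by any $U \in S$, since this would be a larger member. Parts \eqref{it:bounded} and \eqref{it:char} now follow from \eqref{it:lift}.
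\end{proof}

The homological characterization is therefore formal, and the real issue is existence.

\begin{lemma} \label{lem:square}
  Let $M$ be $V$-headed, $N \subseteq M$ a submodule, and $I \subseteq R$ an ideal. If $IL$ annihilates $N$ and $M/N$, then $I^2L$ annihilates $M$. In particular, if $V$ and the members of $S$ lie in $\cF_\fp$, then $\cH(V,S) \subseteq \cF_\fp$.
\end{lemma}

\begin{proof}
  The space $[I^2L,L] = [IL,IL]$ annihilates $M$. So $I^2L$ acts by endomorphisms, hence by scalars. These vanish, as $IL$ annihilates $V$. The last statement follows by induction on the length.
\end{proof}

The K\"unneth argument that follows is modelled on those of \cite{CFK,Kod,NS}.

\begin{lemma} \label{lem:kunneth}
  For each $\fp$, let $M_\fp \in \cF_\fp$ be $V_\fp$-headed, with $M_\fp = k$ for all but finitely many $\fp$. Then $M = \bigotimes_\fp M_\fp$ is $V$-headed, where $V = \bigotimes_\fp V_\fp$. If $U \not\cong V$ is irreducible and $\Ext^1(M,U) \ne 0$, then there are a maximal ideal $\fq$ and an irreducible $U_\fq \in \cF_\fq$ such that
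  \[ \textstyle
    U \cong U_\fq \otimes \bigotimes_{\fp \ne \fq} V_\fp \quad \text{and} \quad \Ext^1(M_\fq,U_\fq) \ne 0.
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:crt}, $M$ is an outer tensor product over a finite direct sum of finite-dimensional Lie algebras. This gives the first statement.

  Let $E$ be a nonsplit extension of $M$ by $U$. It is $V$-headed, so by Lemma~\ref{lem:central} some $IL$ acts on it by scalars. After shrinking $I$ so that $IL$ annihilates $V$, these scalars vanish. Hence $E$ is a module over a Lie algebra of the form \eqref{eq:crt}, and $U \cong \bigotimes_{\fp \in P} U_\fp$. Over that Lie algebra, the K\"unneth formula reads
  \[ \textstyle
    \Ext^1(M,U) \cong \bigoplus_{\fq \in P} \Big( \Ext^1_{L/\fq^nL}(M_\fq,U_\fq) \otimes \bigotimes_{\fp \ne \fq} \Hom(M_\fp,U_\fp) \Big).
  \]
  Some summand is nonzero, and $\Hom(M_\fp,U_\fp) \ne 0$ forces $U_\fp \cong V_\fp$.
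\end{proof}

Write $V = k_\chi \otimes \bigotimes_\fp V_\fp$ as in Proposition~\ref{prop:irreducibles}, and put
\begin{equation} \label{eq:Sp} \textstyle
  S_\fq = \big\{ U \in \cF_\fq \text{ irreducible} \ \big|\ k_\chi \otimes U \otimes \bigotimes_{\fp \ne \fq} V_\fp \in S \big\}.
\end{equation}
Since $V \notin S$, each member of $S$ arises from at most one pair $(\fq,U)$.

\begin{proposition}[Tensor product property] \label{prop:tensor}
  Suppose that $S_\fp$ is empty for all but finitely many $\fp$, and that $W(V_\fp,S_\fp)$ exists for all $\fp$. Then $W(V,S)$ exists and is a quotient of $T = k_\chi \otimes \bigotimes_\fp W(V_\fp,S_\fp)$. If $T$ is a $(V,S)$-module, then $W(V,S) \cong T$.
\end{proposition}

\begin{proof}
  We may assume $\chi = 0$. By Lemma~\ref{lem:square}, $W(V_\fp,S_\fp) \in \cF_\fp$. By Lemmas~\ref{lem:kunneth} and~\ref{lem:formal}\eqref{it:char}, $T$ is $V$-headed and $\Ext^1(T,U) = 0$ for all $U \in S$. Now apply Lemma~\ref{lem:formal}.
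\end{proof}

\section{Limit modules} \label{sec:limit}

In this section, we introduce the obstructions to the existence of $W(V,S)$. Let $\cO = k[[t]]$, and let $\K = \bigcup_n k((t^{1/n}))$ be the algebraic closure of its fraction field. A subscript $\K$ denotes extension of scalars. The pair $(R_\K,L_\K)$ satisfies Assumption~\ref{ass} over $\K$, so the preceding results apply to it. For $F \in \cF$ and an $L_\K$-module $U$, we have
\[
  \Ext^1_{L_\K}(F_\K,U) = H^1(L,\Hom_k(F,U)) = \Ext^1_L(F,U).
\]

A \emph{family} is a free $\cO$-module $\bM$ of finite rank on which $L$ acts by $\cO$-linear operators. Its \emph{special fibre} is $\bM/t\bM \in \cF$, and its \emph{generic fibre} is the $L_\K$-module $\bM_\K = \bM \otimes_\cO \K$. We freely replace $\cO$ by $k[[t^{1/n}]]$. This \emph{base change} alters neither fibre. We use two standard facts.
\begin{itemize}
  \item[(F1)] If two families have isomorphic generic fibres, then their special fibres have the same composition factors. (Compare the traces of elements of $\cU(L)$.)
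  \item[(F2)] After base change, a submodule or quotient of $\bM_\K$ is the generic fibre of a family whose special fibre is a submodule or quotient of that of $\bM$. (Take the intersection with $\bM$, or the image of $\bM$.)
\end{itemize}

\begin{definition}[Limit module] \label{def:limit}
  A \emph{limit module} is the special fibre of a family $\bM$ such that
  \begin{enumerate}
    \item the generic fibre $\bM_\K$ is irreducible,
    \item \label{it:moving} the image of $L$ in $\End \bM$ is infinite-dimensional over $k$, and
    \item $H^1(L,\bM_\K) \ne 0$.
  \end{enumerate}
\end{definition}

\begin{lemma} \label{lem:family}
  Let $\bM$ be as in Definition~\ref{def:limit}. There is a $k$-algebra homomorphism $q : R \to \cO$ with $q(R) \ne k$ such that $\bM_\K$ is a composition factor of the adjoint module $L_\K/\fq L_\K$, where $\fq \subseteq R_\K$ is the maximal ideal defined by $q$. After base change, there is a cocycle $c : L \to \bM$ that is not a coboundary in $\bM_\K$.
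\end{lemma}

\begin{proof}
  The module $\bM_\K$ is nontrivial by \eqref{it:moving}. Lemma~\ref{lem:kunneth}, with all $M_\fp$ trivial, shows that $\bM_\K \in \cF_\fq$ for a maximal ideal $\fq$ of $R_\K$. By Lemma~\ref{lem:square}, a nonsplit extension of $\K$ by $\bM_\K$ is annihilated by some $\fq^n L_\K$. It gives a cocycle $c : L_\K/\fq^nL_\K \to \bM_\K$ that is not a coboundary.

  Let $\fa$ be the kernel of the action of $L_\K/\fq^nL_\K$ on $\bM_\K$. The quotient by $\fa$ is reductive and acts faithfully and irreducibly. Either it is semisimple or a central element acts by a nonzero scalar, so its first cohomology with coefficients in $\bM_\K$ vanishes. Hence $c|_\fa \ne 0$. As $c|_\fa$ is a module homomorphism, $\bM_\K$ is a composition factor of $L_\K/\fq^n L_\K$, and so of $L_\K/\fq L_\K$.

  Let $q : R \to \K$ correspond to $\fq$. Then $a\xi$ acts on $\bM_\K$ as $q(a)\xi$ for $a \in R$ and $\xi \in L$. Choose $\xi$ acting nontrivially. All $q(a)^m\xi$ preserve $\bM$, so $q(a) \in \cO$. By \eqref{it:moving}, $q(R) \ne k$.

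  Finally, let $\fq_0$ be the kernel of the induced map $R \otimes \cO \to \cO$. The quotient $(L \otimes \cO)/\fq_0^n(L \otimes \cO)$ is finitely generated over $\cO$. So $c(L)$ lies in a finitely generated $\cO$-submodule of $\bM_\K$. After base change and rescaling of $c$, it lies in $\bM$.
\end{proof}

We now describe the limit modules of $(\g \otimes A)^\Gamma$. An \emph{arc} is a $k$-algebra homomorphism $y : A \to \cO$, and it is \emph{nonconstant} if $y(A) \ne k$. It has an origin $y(0) \in X_\rat$ and a stabilizer $\Gamma_y \subseteq \Gamma_{y(0)}$. Put $\g^y = \g^{\Gamma_y} \supseteq \g^{y(0)}$. The arc induces a homomorphism $L \to \g^y \otimes \cO$. So a finite-dimensional $\g^y$-module $M$ gives a family $M \otimes \cO$ with special fibre $\ev_{y(0)}^* M$. Its generic fibre $M_y$ is the evaluation module at $y$, viewed as a $\K$-point of $X$.

\begin{proposition} \label{prop:arcs}
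  Up to composition factors, the limit modules of $(\g \otimes A)^\Gamma$ are the modules $\ev_{y(0)}^* M$, where $y$ is a nonconstant arc and $M$ is a nontrivial composition factor of the $\g^y$-module $\g$ with $H^1(L,M_y) \ne 0$.
\end{proposition}

\begin{proof}
  Given a limit module, take $q$ as in Lemma~\ref{lem:family}. Since $A$ is finite over $R$, after base change $q$ extends to a nonconstant arc $y$. By the remark after Proposition~\ref{prop:twisting}, applied over $\K$, the generic fibre is $M_y$ for a composition factor $M$ of $\g$. Now use (F1).

  Conversely, given $y$ and $M$, the module $M_y$ is irreducible because evaluation is surjective. Since $A$ is integral over $R$, we have $y(R) \ne k$, so $y(R)$ is infinite-dimensional. The image of $L$ in $\End(M \otimes \cO)$ is nonzero and stable under multiplication by $y(R)$, so it too is infinite-dimensional.
\end{proof}

We call the modules in Proposition~\ref{prop:arcs} with $y(0) = x$ the \emph{limit modules at $x$}. There are finitely many, since $\Gamma_x$ has finitely many subgroups.

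\begin{proposition} \label{prop:obstruction}
  If $V \otimes M \in \langle S \rangle$ for some limit module $M$, then $W(V,S)$ does not exist.
\end{proposition}

\begin{proof}
  Let $M = \bM/t\bM$, and let $0 \to \bM \to E \to k \to 0$ be the extension defined by the cocycle $c$ of Lemma~\ref{lem:family}. Each $E_m = V \otimes (E/t^m\bM)$ is a $(V,S)$-module. Let $D_m$ be its smallest submodule with $E_m/D_m \in \langle S \rangle$. Then $D_m \in \cH(V,S)$, and $D_{m+1}$ maps onto $D_m$. If $W(V,S)$ exists, then $D = \varprojlim D_m$ is a finite-dimensional submodule of $V \otimes E$ that maps onto $V$.

  A nonzero finite-dimensional submodule of $\bM$ would span $\bM_\K$ over $\K$, contrary to Definition~\ref{def:limit}\eqref{it:moving}. Since $\Hom(F,V \otimes \bM) = \Hom(V^* \otimes F,\bM)$ for $F \in \cF$, the module $V \otimes \bM$ has no such submodule either. So $D$ is a complement to $V \otimes \bM$, and $\mathrm{id}_V \otimes c$ is a coboundary in $\End V \otimes \bM$. Taking the trace on $\End V$, we find that $(\dim V)c$ is a coboundary, which is a contradiction.
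\end{proof}

\section{Existence of local Weyl modules} \label{sec:existence}

In this section, we prove the converse of Proposition~\ref{prop:obstruction}. Until Theorem~\ref{theo:main}, we fix a maximal ideal $\fp$, an irreducible module $V$ of $\fl = \fl_\fp$, and a \emph{finite} set $S$ of other irreducible modules in $\cF_\fp$. We abbreviate
\[
  \hL = \hL_\fp, \qquad L_n = L/\fp^nL, \qquad \cH = \cH(V,S).
\]
Let $\cH_n$ consist of the members of $\cH$ annihilated by $\fp^nL$. By Lemma~\ref{lem:square}, $\cH = \bigcup_n \cH_n$. Fix $n_0 \ge 1$ such that $\fp^{n_0}L$ annihilates the members of $S$.

We first construct a reductive Lie algebra that acts on all these modules. Applying Levi's theorem to $L_1,L_2,\dots$ in turn, we lift $\fl$ to a subalgebra of $\hL$. The irreducible modules in $\cF_\fp$ have the form $k_\chi \otimes U$, with $U$ an irreducible $\fl$-module. The centralizer $\hL^\fl$ acts on such a module through $\chi$. Since $\hL = \hL^\fl + [\fl,\hL]$, the character $\chi$ is determined by its restriction to $\hL^\fl$. So we can choose $z \in \hL^\fl$ with $\chi(z) \ne 0$ for each nonzero $\chi$ appearing in $S$.

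Let a symbol $d$ act on each module in $\cF_\fp$ as the semisimple part of the operator $z$. This action commutes with $\fl$ and with homomorphisms, and it is compatible with tensor products. We apply this to the adjoint modules $L_n$, to multiplication by elements of $R$, and to the homomorphisms $L_n \otimes L_n \to L_n$ and $L_n \otimes M \to M$. It follows that $d$ is an $R$-linear derivation of $\hL$ that annihilates $\fl$ and $z$, and that $[d,\xi] = d(\xi)$ on every $M \in \cF_\fp$.

Thus $\fs = \fl \oplus kd$ acts semisimply and compatibly on $\hL$ and on all modules in $\cF_\fp$. The members of $S$ are irreducible over $\fs$, and by the choice of $z$ none is isomorphic to $V$ over $\fs$. Hence each $M \in \cH$ contains a unique $\fs$-submodule isomorphic to $V$. It maps isomorphically to the head of $M$, so it generates $M$. We denote it by $V \subseteq M$.

The next proof is the invariant-theoretic argument familiar from Harish-Chandra's admissibility theorem.

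\begin{lemma} \label{lem:truncated}
  For each $n$, the members of $\cH_n$ have bounded dimension.
\end{lemma}

\begin{proof}
  Filter $M \in \cH_n$ by the subspaces $\cU_{\le i}(L_n)V$. The associated graded module is an $\fs$-equivariant quotient of $B \otimes V$, where $B = \Sym(L_n)$. The symmetrization of an $\fs$-invariant element of $B$ preserves $V \subseteq M$. So the space $B_+^\fs$ of invariants without constant term acts by zero on the graded module.

  For $U \in S$, the $B^\fs$-module $(B \otimes V \otimes U^*)^\fs$ is finitely generated. This is Hilbert's theorem: the $B$-submodule generated by the invariants has a finite set of invariant generators, and one applies the projection onto invariants. Hence $U$ has finite multiplicity in the $\fs$-module $(B/BB_+^\fs) \otimes V$. This bounds its multiplicity in $M$.
\end{proof}

For $n \ge n_0$, let $W_n$ be the local Weyl module of $(V,S)$ for the Lie algebra $L_n$. It exists by Lemmas~\ref{lem:truncated} and~\ref{lem:formal}. For $M \in \cH_n$ there is a unique homomorphism $W_n \to M$ that is the identity on $V$, and it is surjective. In particular, the $W_n$ form an inverse system.

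For $a \in \fp$, let $d_a$ be the derivation $\xi \mapsto a\,d(\xi)$ of $\hL$. These derivations commute with each other and with $\fs$. Form the semidirect product
\[
  \tL = (\fp \otimes d) \ltimes \hL,
\]
where $\fp \otimes d$ is abelian and $a \otimes d$ acts as $d_a$.

\begin{lemma} \label{lem:extend}
  The formula $(a \otimes d)(uv) = d_a(u)v$, for $u \in \cU(L_n)$ and $v \in V$, extends the action of $\hL$ on $W_n$ to $\tL$, compatibly in $n$. Each $a \otimes d$ acts nilpotently, and $\fp^n \otimes d$ acts by zero.
\end{lemma}

\begin{proof}
  Let $\xi \in L_n$ act on $W_n \otimes k[\epsilon]$, where $\epsilon^2 = 0$, as $\xi + \epsilon d_a(\xi)$. Since $d_a$ annihilates $\fl$ and $z$, the subspace $V \otimes 1$ is an $\fs$-submodule. Let $M$ be the $L_n$-submodule it generates. As $d_a(L_n) \subseteq \fp L_n$ annihilates the head of $W_n$, the image of $M$ in the quotient $V \otimes k[\epsilon]$ is $V \otimes 1$. So $M$ is a $(V,S)$-module. It has no quotient in $S$, because it is generated by the $\fs$-module $V$. Thus $M \in \cH_n$.

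  The canonical map $W_n \to M$ sends $uv$ to $uv + \epsilon d_a(u)v$, so our formula is well defined. The commutation relations of $\tL$ and the compatibility in $n$ follow from the formula. The last statement holds because $d_a$ is locally nilpotent on $\cU(L_n)$, and is zero there if $a \in \fp^n$.
\end{proof}

Let $\fh$ be a Cartan subalgebra of $\fl$, and put $\ft = \fh \oplus kd$. The algebra $\hL$ is a finite direct sum of $\ft$-weight spaces $\hL_\alpha$, each of which is an $R$-submodule. We give $\fp \otimes d$ weight zero. Choose a total order on the torsion-free abelian group $\ft^*$ that is compatible with addition. It gives a triangular decomposition
\[
  \tL = \hL_- \oplus \tL_0 \oplus \hL_+ .
\]
For $a \in \fp$ and $h \in \ft$, define $ah \in \tL$ linearly in $h$, with value $a \otimes d$ at $h = d$. Then
\begin{equation} \label{eq:ah}
  [ah,\xi] = \alpha(h)\,a\xi \qquad \text{for } \xi \in \hL_\alpha .
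\end{equation}
The span $\fp\ft$ of these elements is central in $\tL_0$. It acts nilpotently on each $W_n$, by Lemma~\ref{lem:extend} and because $\fp\fh \subseteq [\fl,\fp\hL]$ annihilates every irreducible module in $\cF_\fp$.

The following proposition is the main step. The passage to a just-infinite quotient is a standard device in the theory of profinite groups. The construction of an endomorphism from an extreme weight space adapts that of the right action on a global Weyl module \cite{CP01,CFK}.

\begin{proposition} \label{prop:key}
  Suppose $W(V,S)$ does not exist. Then there are an $L$-module $Q$ and a submodule $\bN \subseteq Q$ such that $\bN$ is a nonzero family and $Q/t^m\bN \in \cH$ for all $m \ge 0$.
\end{proposition}

\begin{proof}
  The $\tL$-module $\widehat W = \varprojlim W_n$ is infinite-dimensional and is a finite direct sum of $\ft$-weight spaces. We give it the inverse limit topology. Recall that, for inverse limits of finite-dimensional spaces, continuous linear maps have closed images, continuous injections are topological embeddings, and closed subspaces of finite codimension are open.

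  \emph{Step 1: A just-infinite quotient.} Let $Q$ be a quotient of $\widehat W$ by a closed $\tL$-submodule. Let $Q^{(n)}$ be the image in $Q$ of the kernel of $\widehat W \to W_n$. These open $\tL$-submodules form a neighbourhood basis of $0$. By the universal property of $W_n$, an open $L$-submodule $C \subseteq Q$ contains $Q^{(n)}$ whenever $\fp^nL$ annihilates $Q/C$.

  If $Q^{(n)} \ne 0$, choose an open $L$-submodule $C \subseteq Q^{(n)}$ with $Q^{(n)}/C$ irreducible. Since $n \ge n_0$, Lemma~\ref{lem:square} shows that $\fp^{2n}L$ annihilates $Q/C$. So $Q^{(2n)} \ne Q^{(n)}$. Hence $Q$ is infinite-dimensional if and only if
  \[
    \dim Q/Q^{(2^j n_0)} \ge j \quad \text{for all } j \ge 0 .
  \]
  Given a chain of closed $\tL$-submodules of infinite codimension, the closure of its union has the same image in each $W_n$ as some member of the chain. So it also has infinite codimension. By Zorn's lemma, we may therefore fix an infinite-dimensional $Q$ in which \emph{every nonzero closed $\tL$-submodule is open}.

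  Put $N = Q^{(n)}$, with $n$ so large that $N \ne Q$ and $N$ meets every finite-dimensional weight space of $Q$ trivially. All nonzero weight spaces of $N$ are then infinite-dimensional. Let $\mu^+$ and $\mu^-$ be the largest and smallest weights of $N$. Let $E^\pm$ be their weight spaces in $N$, and $\pi^\pm : N \to E^\pm$ the projections. For either sign and any $w \in N$,
  \begin{equation} \label{eq:cogenerate}
    \pi^\pm\big( \cU(\tL) w \big) = 0 \implies w = 0 .
  \end{equation}
  Indeed, the vectors satisfying the left-hand condition form a closed $\tL$-submodule that meets $E^\pm$ trivially, and so is not open.

  Let $N^\pm$ be the closed $\tL$-submodule generated by $E^\pm$. It is open, and by the PBW theorem $\cU(\hL_\mp)E^\pm$ is dense in it.

  \emph{Step 2: The space $\fp\ft$ does not annihilate both $E^+$ and $E^-$.} Suppose it does. For negative weights $\alpha_1,\dots,\alpha_j$ of $\hL$ with sum $\mu^- - \mu^+$, consider the action map
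  \[
    \phi : \hL_{\alpha_1} \otimes \dots \otimes \hL_{\alpha_j} \otimes E^+ \to E^- .
  \]
  Only finitely many of these maps are nonzero, since $\phi \ne 0$ forces $j$ to be less than the number of weights of $N$. The domain of $\phi$ is an $R^{\otimes j}$-module. Write $a_{(i)} \in R^{\otimes j}$ for the element with $a$ in position $i$ and $1$ elsewhere. By \eqref{eq:ah} and our supposition, $\phi$ vanishes on $J$ times its domain, where $J \subseteq R^{\otimes j}$ is the ideal generated by
  \[ \textstyle
    \sum_{i=1}^j \alpha_i(h)\, a_{(i)}, \qquad a \in \fp,\ h \in \ft .
  \]

  Let $(\fq_1,\dots,\fq_j)$ be a closed point of the zero set of $J$, and suppose that some $\fq_r \ne \fp$. Choose $a \in \fp$ with value $1$ at $\fq_r$ and value $0$ at each $\fq_i \ne \fq_r$. We obtain $\sum_{i :\, \fq_i = \fq_r} \alpha_i = 0$, which is impossible because the $\alpha_i$ are negative. So the zero set is the single point $(\fp,\dots,\fp)$. By the Nullstellensatz there is an $m \ge 1$, which we take to be the same for all the nonzero maps $\phi$, such that $a_{(i)} \in J$ for all $a \in \fp^m$ and all $i$.

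  Consequently, for $\xi \in \fp^m\hL_-$ and $w \in \cU(\hL_-)E^+$, we have $\pi^-(\cU(\hL_-)\xi w) = 0$. The projection $\pi^-$ commutes with $\tL_0$ and vanishes on $\hL_+N$. So the PBW theorem gives $\pi^-(\cU(\tL)\xi w) = 0$, and $\xi w = 0$ by \eqref{eq:cogenerate}. Thus $\fp^m\hL_-$ annihilates $N^+$.

  Now $\fp^m\ft$ annihilates $E^+$ and $[\fp^m\ft,\hL_-] \subseteq \fp^m\hL_-$, so $\fp^m\ft$ annihilates $N^+$. Hence so does $\fp^m\hL_\alpha = [\fp^m\ft,\hL_\alpha]$ for every $\alpha \ne 0$. Since $N^+$ is open, we may enlarge $m$ so that all these spaces also annihilate $Q/N^+$. Then
  \[
    \fp^{2m}\hL_\alpha = [\fp^m\ft,\fp^m\hL_\alpha] \quad \text{annihilates $Q$ for all } \alpha \ne 0 .
  \]

  Write $\hL = \hL^\fs \oplus \hL'$, where $\hL'$ is the sum of the nontrivial $\fs$-isotypic components. As an $\fl$-module, $\hL'$ is generated by the $\hL_\alpha$ with $\alpha \ne 0$. So $\fp^{2m}\hL'$ annihilates $Q$. The space $\fp\hL^\fs$ preserves the isotypic component $V \subseteq Q$, and acts on it as on the head, that is, by zero. Therefore the ideal $\fp^{2m}\hL$ annihilates $V \subseteq Q$. Since $V$ generates a dense submodule, this ideal annihilates $Q$. So $Q^{(2m)} = 0$ and $Q$ is finite-dimensional, which is a contradiction.

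  \emph{Step 3: The family.} After reversing the order on $\ft^*$ if necessary, some $\zeta \in \fp\ft$ acts nontrivially on $E^+$. By \eqref{eq:cogenerate}, the map
  \[ \textstyle
    \iota : N^+ \to \prod_{u \in \cU(\tL)} E^+, \qquad \iota(w) = \big( \pi^+(uw) \big)_u ,
  \]
  is a closed embedding. Let $\zeta$ act on the product coordinatewise. By the PBW theorem, each operator $e \mapsto \pi^+(ue)$ on $E^+$ is given by an element of $\cU(\tL_0)$, so it commutes with $\zeta$. Hence $\zeta\,\iota(ue) = \iota(u\zeta e)$ for $u \in \cU(\tL)$ and $e \in E^+$. By continuity, $\zeta$ preserves $\iota(N^+)$. We obtain a nonzero continuous $\tL$-module endomorphism $t$ of $N^+$ with $t(ue) = u\zeta e$.

  The image of $t$ is a nonzero closed submodule, so it is open and infinite-dimensional. The kernel of $t$ is then not open, so it is zero. Thus each $t^mN^+$ is a nonzero closed submodule, and is open. Since $\zeta$ is nilpotent on each $W_n$, the embedding $\iota$ shows that every open subspace of $N^+$ contains some $t^mN^+$. So the topology of $N^+$ is the $t$-adic topology.

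  It follows that $N^+$ is a complete torsion-free $k[[t]]$-module with $N^+/tN^+$ finite-dimensional. It is therefore free of finite rank, and $L$ acts $k[[t]]$-linearly by continuity. Take $\bN = N^+$. Each $Q/t^m\bN$ is a nonzero quotient of some $W_n$, so it lies in $\cH$.
\end{proof}

\begin{proposition} \label{prop:local}
  If $W(V,S)$ does not exist, then $V \otimes M \in \langle S \rangle$ for some limit module $M$.
\end{proposition}

\begin{proof}
  Take $Q$ and $\bN$ as in Proposition~\ref{prop:key}. Then $F = Q/\bN$ lies in $\cH$, and $\bN/t\bN \in \langle S \rangle$. Let $U$ be an irreducible quotient of $\bN_\K$. By (F2), after base change $U$ is the generic fibre of a family $\bU$ with special fibre in $\langle S \rangle$, and the quotient map restricts to a nonzero $\cO$-linear map $\pi : \bN \to \bU$.

  We claim that $\Ext^1_L(F,U) \ne 0$. Otherwise $\pi$ extends to an $L$-module map $Q \to U$. As $F$ is finite-dimensional, after base change the image lies in $t^{-r}\bU$ for some $r$. For large $m$ we obtain a nonzero map $Q/t^m\bN \to t^{-r}\bU/t^m\bU$. This is impossible, since the source is $V$-headed and the target lies in $\langle S \rangle$.

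  We also claim that the image of $L$ in $\End U$ is infinite-dimensional over $k$. Otherwise the annihilators in $L$ of the modules $\pi(\bN)/t^m\pi(\bN) \in \cF_\fp$ stabilize as $m$ grows. So some $\fp^nL$ annihilates both $\pi(\bN)$ and $F$. By Lemma~\ref{lem:square}, all the modules $Q/(\ker \pi + t^m\bN)$ lie in $\cH_{2n}$. Their dimensions are unbounded, contrary to Lemma~\ref{lem:truncated}.

  Since $k$ is algebraically closed, $F_\K$ is $V_\K$-headed. Apply Lemma~\ref{lem:kunneth} over $\K$, with $F_\K$ at the maximal ideal $\fp_\K$ and trivial modules elsewhere. By the second claim $U \notin \cF_{\fp_\K}$, so the lemma applies and gives an ideal $\fq \ne \fp_\K$. Hence
  \[
    U \cong V \otimes U_\fq, \qquad \text{with $U_\fq$ irreducible and } H^1(L,U_\fq) \ne 0 .
  \]
  The module $U_\fq$ is a direct summand of $V^* \otimes U$, which is the generic fibre of $V^* \otimes \bU$. By (F2), it is the generic fibre of a family $\bM$. By the second claim, the image of $L$ in $\End \bM$ is infinite-dimensional. So the special fibre $M$ of $\bM$ is a limit module. The families $V \otimes \bM$ and $\bU$ have isomorphic generic fibres, and (F1) gives $V \otimes M \in \langle S \rangle$.
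\end{proof}

We now drop the restrictions on $V$ and $S$.

\begin{theorem} \label{theo:main}
  Let $L$ satisfy Assumption~\ref{ass}; for instance, let $L$ be any equivariant map algebra on an affine scheme of finite type. Let $V$ be irreducible, and let $S$ be a set of irreducible modules with $V \notin S$. Then $W(V,S)$ exists if and only if both of the following hold.
  \begin{itemize}
    \item[(a)] Only finitely many members of $S$ occur as composition factors of members of $\cH(V,S)$. (This is automatic if $S$ is finite.)
    \item[(b)] For every limit module $M$, the module $V \otimes M$ has a composition factor outside $S$.
  \end{itemize}
\end{theorem}

\begin{proof}
  If $W(V,S)$ exists, then (a) is clear and (b) is Proposition~\ref{prop:obstruction}.

  Conversely, assume (a) and (b). Discarding the members of $S$ that do not occur leaves $\cH(V,S)$ unchanged and preserves (b), so we may assume that $S$ is finite. The sets $S_\fp$ of \eqref{eq:Sp} are then finite, and almost all are empty. Suppose some $W(V_\fp,S_\fp)$ does not exist. Proposition~\ref{prop:local} gives a limit module $M$ with $V_\fp \otimes M \in \langle S_\fp \rangle$. Then $V \otimes M \in \langle S \rangle$, contrary to (b). So $W(V,S)$ exists by Proposition~\ref{prop:tensor}.
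\end{proof}

\section{The height function and the homological characterization} \label{sec:height}

In this section, we extend the results of \cite{FKKS} on local Weyl modules to arbitrary equivariant map algebras. The height of a weight $\lambda$ of a semisimple Lie algebra is $\lambda(\rho^\vee)$, where $\rho^\vee$ is half the sum of the positive coroots.

\begin{definition}[Height]
  For $V = k_\chi \otimes \bigotimes_\fp V_\fp$ as in Proposition~\ref{prop:irreducibles}, let $\height V$ be the sum of the heights of the highest weights of the $V_\fp$. Put $S(V) = \{U \mid \height U < \height V\}$. A \emph{maximal weight module} for $V$ is a $(V,S(V))$-module.
\end{definition}

Under the hypotheses of \cite{FKKS}, these notions agree with the ones defined there.

\begin{theorem} \label{theo:height}
  Let $L$ satisfy Assumption~\ref{ass}. For every irreducible module $V = k_\chi \otimes \bigotimes_\fp V_\fp$, the local Weyl module $W(V) := W(V,S(V))$ exists. It has the following properties.
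  \begin{enumerate}
    \item \label{it:h-char} A maximal weight module $M$ for $V$ is a quotient of $W(V)$ if and only if $\Hom(M,U) = 0$ for all irreducible $U$ with $\height U < \height V$. It is isomorphic to $W(V)$ if and only if, in addition, $\Ext^1(M,U) = 0$ for all such $U$.
    \item \label{it:h-tensor} $W(V) \cong k_\chi \otimes \bigotimes_\fp W(V_\fp)$, and $W(V_\fp) \in \cF_\fp$.
    \item \label{it:h-twist} If $L = (\g \otimes A)^\Gamma$ and $x \in X_\rat$ lies over $\fp$, then $W(V_\fp)$ is the image under $\bT_x$ of the corresponding local Weyl module of $(\g \otimes A)^{\Gamma_x}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For $S = S(V)$, the set $S_\fp$ consists of the irreducible modules in $\cF_\fp$ of height less than $H := \height V_\fp$. It is empty if $V_\fp$ is trivial. We check the conditions of Theorem~\ref{theo:main} for $(V_\fp,S_\fp)$.

  For any irreducible $U$, the module $V_\fp \otimes U$ has a composition factor of height $H + \height U \ge H$, obtained by adding highest weights. So (b) holds.

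  For (a), lift $\fl = \fl_\fp$ to $\hL = \hL_\fp$ as in Section~\ref{sec:existence}. Write $\hL = \hL_{<0} \oplus \hL_{\ge 0}$ according to the eigenvalues of $\rho^\vee \in \fl$, which lie in $\frac12\mathbb{Z}$. Let $M \in \cH(V_\fp,S_\fp)$. The eigenvalues of $\rho^\vee$ on $M$ lie in $[-H,H]$, and the $H$-eigenspace is a line $kw$ that generates $M$. The subalgebra $\hL_{\ge 0}$ preserves this line. So $M$ is spanned by products of at most $4H$ elements of $\hL_{<0}$ applied to $w$.

  The centralizer $\hL^\fl$ annihilates $w$ and normalizes $\hL_{<0}$. Hence each of its characters on the composition factors of $M$ is a sum of at most $4H$ of its characters on the composition factors of $L/\fp L$. This leaves finitely many possible characters, independently of $M$. There are also only finitely many dominant weights of height less than $H$. Thus (a) holds, and $W(V_\fp,S_\fp)$ exists.

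  By the definition of the height, $k_\chi \otimes \bigotimes_\fp W(V_\fp,S_\fp)$ is a maximal weight module for $V$. By Proposition~\ref{prop:tensor}, it is $W(V)$. Applying this to $V_\fp$ itself gives $W(V_\fp) = W(V_\fp,S_\fp)$, and \eqref{it:h-tensor} follows. This module is determined by $V_\fp$, $S_\fp$ and the category $\cF_\fp$, so Proposition~\ref{prop:twisting} gives \eqref{it:h-twist}. Part \eqref{it:h-char} follows from Definition~\ref{def:weyl} and Lemma~\ref{lem:formal}.
\end{proof}

\begin{remark}
  Suppose $\g$ is semisimple and $\Gamma$ acts freely. For abelian $\Gamma$, the module $W_\Gamma(\psi)$ of \cite{FKKS} satisfies the vanishing conditions in \eqref{it:h-char} by \cite[Th.~4.5]{FKKS}, so it coincides with ours. For arbitrary $\Gamma$, parts \eqref{it:h-tensor} and \eqref{it:h-twist} then show that $W(V)$ is the restriction of an ordinary local Weyl module of $\g \otimes A$.
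\end{remark}

\section{Other orders on the irreducible representations} \label{sec:orders}

In this section, we make the criterion explicit in several situations. We assume that $L = (\g \otimes A)^\Gamma$ with $\g$ semisimple, so that each $\g^x$ is reductive in $\g$.

We regard $\g^x$-modules as $L$-modules through $\ev_x$. If $V$ and the members of $S$ are $\g^x$-modules, only limit modules at $x$ can violate condition (b). Indeed, let $M$ be a limit module at a point of another orbit. Then $V \otimes M \in \langle S \rangle$ would force the composition factors of $M$ to be trivial, and hence $V \in S$.

\begin{corollary}[Free actions] \label{cor:free}
  Suppose $\Gamma$ acts freely on $X_\rat$ and $S$ is finite. Then $W(V,S)$ exists if and only if $S$ contains no module $V \otimes \ev_x^*\fa$, where $x$ is a nonisolated point of $X$ and $\fa$ is a simple ideal of $\g$ that acts trivially on the tensor factor of $V$ at $x$.
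\end{corollary}

\begin{proof}
  The origins of nonconstant arcs $y$ are the nonisolated points, and $\g^y = \g$. For a simple ideal $\fa$, let $p : L \to \fa \otimes \cO$ be the homomorphism induced by $y$. Then $c(\xi) = \frac{d}{dt}p(\xi)$ is a cocycle. Coboundaries satisfy $c(a\xi) = y(a)c(\xi)$ for $a \in R$, and this cocycle does not. So the limit modules at a nonisolated point $x$ are the modules $\ev_x^*\fa$.

  If $\fa$ acts nontrivially on the factor of $V$ at $x$, then $V$ is a quotient of $V \otimes \ev_x^*\fa$. Otherwise $V \otimes \ev_x^*\fa$ is irreducible. Now apply Theorem~\ref{theo:main}.
\end{proof}

Let $x$ be a smooth point with tangent space $T$, and let $k[T]_+$ be the ideal of polynomial functions on $T$ vanishing at $0$. For $v \in T$, let $\Gamma_v$ be its stabilizer in $\Gamma_x$, and put $\fn_v = (\g \otimes k[T]_+)^{\Gamma_v}$.

\begin{corollary}[Smooth points] \label{cor:smooth}
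  Let $x$ be a smooth point, $V$ an irreducible $\g^x$-module, and $S$ a finite set of other irreducible $\g^x$-modules. Then $W(V,S)$ fails to exist if and only if $V \otimes M \in \langle S \rangle$ for some nonzero $v \in T$ and some irreducible $\g^{\Gamma_v}$-submodule $M$ of $\fn_v/[\fn_v,\fn_v]$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:square} and Proposition~\ref{prop:twisting}, the question depends only on the action of $\Gamma_x$ on $\g$ and on $\widehat A_x$. The action on $\widehat A_x$ can be linearized, so we may assume $X = T$, $x = 0$ and $\Gamma = \Gamma_x$.

  A nonconstant arc $y = \sum_{i \ge 1} v_it^i$ has the same stabilizer as a general vector $v$ in the span of the $v_i$. Conversely, each $\Gamma_v$ with $v \ne 0$ is the stabilizer of the arc $tv$. Let $M$ be a nontrivial irreducible $\g^{\Gamma_v}$-module. By the same two results over $\K$, the vanishing of $H^1(L,M_y)$ is unaffected if we replace $\Gamma$ by $\Gamma_v$. Translation by $y$ commutes with $\Gamma_v$, so we may then replace $y$ by $0$. Thus $H^1(L,M_y) \ne 0$ if and only if
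  \[
    H^1(\g^{\Gamma_v} \ltimes \fn_v,M) = \Hom_{\g^{\Gamma_v}}(\fn_v/[\fn_v,\fn_v],M)
  \]
  is nonzero. The $\g^{\Gamma_v}$-module $\fn_v$ is a direct sum of constituents of $\g$, and a trivial $M$ never satisfies $V \otimes M \in \langle S \rangle$. The result follows from Proposition~\ref{prop:arcs} and Theorem~\ref{theo:main}.
\end{proof}

The height ignores the centre of $\g^x$. We next consider an order that does not. A Cartan subalgebra $\fh^x$ of $\g^x$ is the Lie algebra of a torus in the adjoint group of $\g$. So it has a rational form on which the Killing form of $\g$ is positive definite. Call an irreducible $\g^x$-module $V$ \emph{rational} if its highest weight $\lambda$ is rational, and put $|V| = |\lambda|$. Let $S_\le(V)$ and $S_<(V)$ be the sets of rational irreducible $\g^x$-modules $U \not\cong V$ with $|U| \le |V|$ and $|U| < |V|$, respectively.

\begin{corollary}[The order by length] \label{cor:length}
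  For $x \in X_\rat$, the following are equivalent.
  \begin{enumerate}
    \item \label{it:le} $W(V,S_\le(V))$ exists for all rational $V$.
    \item \label{it:lt} $W(V,S_<(V))$ exists for all rational $V$.
    \item \label{it:hull} For each limit module at $x$, the convex hull of its $\fh^x$-weights contains $0$.
  \end{enumerate}
  These conditions hold if $\g^x$ is semisimple. They also hold if $\g^{x'}$ is semisimple for all but finitely many $x' \in X_\rat$, for example if only finitely many points have a nontrivial stabilizer.
\end{corollary}

\begin{proof}
  Lemma~\ref{lem:formal}\eqref{it:bounded} shows that \eqref{it:le} implies \eqref{it:lt}.

  Suppose \eqref{it:hull} fails for $M$, and let $\nu$ be the point of the convex hull nearest to $0$. It is rational and fixed by the Weyl group of $\g^x$, and $(\nu,\beta) > 0$ for every weight $\beta$ of $M$. For large $m$, the character $\lambda = -m\nu$ satisfies $|\lambda + \beta| < |\lambda|$ for all these $\beta$. So \eqref{it:lt} fails for $V = k_\lambda$, by Proposition~\ref{prop:obstruction}.

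  Now assume \eqref{it:hull}, and let $V$ have highest weight $\lambda$. A $V$-headed module in $\cF_x^\Gamma$ is indecomposable. So its generalized weights for $\fh^x \subseteq \hL_\fp$ are congruent to $\lambda$ modulo the lattice spanned by the weights of $\g$. Only finitely many such weights have length at most $|\lambda|$, which gives condition (a).

  A limit module $M$ at $x$ has a weight $\beta$ with $(\lambda,\beta) \ge 0$. Let $U$ be a composition factor of $V \otimes M$ having $\lambda + \beta$ as a weight. Then $|U| \ge |\lambda + \beta| \ge |\lambda|$. If equality holds throughout, then $\beta = 0$ and $\lambda$ is an extremal weight of $U$, so $U \cong V$. In either case $U \notin S_\le(V)$. This gives (b), and \eqref{it:le} follows.

  For the last statement, a nonconstant arc $y$ has the same stabilizer as a general closed point of the subvariety defined by $\ker y$, and this subvariety has positive dimension. So under either hypothesis one of $\g^x$ and $\g^y$ is semisimple. The $\fh^x$-weights of a $\g^y$-module, counted with multiplicity, then sum to zero.
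\end{proof}

The corollary covers every faithful action on an irreducible reduced curve. For Iwahori and parahoric algebras, much finer information on proper standard modules is available in \cite{FKMO,FKM}. On a surface, the conditions can fail.

\begin{example}[A reflection of the plane] \label{eg:reflection}
  Let $\g = \mathfrak{sl}_2$ with standard basis $e,h,f$, and let $A = k[s,u]$. Let $\Gamma = \mathbb{Z}/2\mathbb{Z}$ fix $h$ and $s$, and negate $e$, $f$ and $u$. Then $R = k[s,u^2]$ and
  \[
    L = (f \otimes uR) \oplus (h \otimes R) \oplus (e \otimes uR).
  \]
  Let $y$ be the arc $s \mapsto t$, $u \mapsto 0$, with origin $x$. Then $\g^y = \g^x = kh$. Write $k_\lambda$ for the module on which $h$ acts as $\lambda \in k$.

  Define $c : L \to k_2 \otimes \cO$ by $c(e \otimes ua) = y(a)$ for $a \in R$, and by zero on the other two summands. This is a cocycle. It is not a coboundary, since $e \otimes u$ acts by zero while $c(e \otimes u) = 1$. So $k_2$ is a limit module at $x$, and by symmetry so is $k_{-2}$. Hence $W(k_\lambda,S)$ does not exist if $S$ contains $k_{\lambda+2}$ or $k_{\lambda-2}$.

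  Consequently, if $\prec$ is a partial order on the irreducible modules such that $W(V,\{U \mid U \prec V\})$ exists for all $V$, then $k_\lambda$ and $k_{\lambda+2}$ are incomparable. In particular, Theorem~\ref{theo:height} has no analogue for any total order on the irreducible modules of this algebra.
\end{example}

\begin{thebibliography}{FKMO23}

\bibitem[CFK10]{CFK}
V.~Chari, G.~Fourier, and T.~Khandai.
\newblock A categorical approach to Weyl modules.
\newblock {\em Transform. Groups}, 15(3):517--549, 2010.

\bibitem[CIK14]{CIK}
V.~Chari, B.~Ion, and D.~Kus.
\newblock Weyl modules for the hyperspecial current algebra.
\newblock arXiv:1403.5285.

\bibitem[CKO17]{CKO}
V.~Chari, D.~Kus, and M.~Odell.
\newblock Borel--de Siebenthal pairs, global Weyl modules and Stanley--Reisner rings.
\newblock arXiv:1706.08765.

\bibitem[CP01]{CP01}
V.~Chari and A.~Pressley.
\newblock Weyl modules for classical and quantum affine algebras.
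\newblock {\em Represent. Theory}, 5:191--223, 2001.

\bibitem[DKL20]{DKL}
D.~Duffield, V.~Knibbeler, and S.~Lombardo.
\newblock Wild local structures of automorphic Lie algebras.
\newblock arXiv:2010.14264.

\bibitem[DM24]{DM}
V.~Dotsenko and S.~Mozgovoy.
\newblock Global Weyl modules for thin Lie algebras are finite-dimensional.
\newblock arXiv:2411.17550.

\bibitem[FK13]{FK}
G.~Fourier and D.~Kus.
\newblock Demazure modules and Weyl modules: the twisted current case.
\newblock {\em Trans. Amer. Math. Soc.}, 365(11):6037--6064, 2013.

\bibitem[FKKS12]{FKKS}
G.~Fourier, T.~Khandai, D.~Kus, and A.~Savage.
\newblock Local Weyl modules for equivariant map algebras with free abelian group actions.
\newblock {\em J. Algebra}, 350:386--404, 2012. arXiv:1103.5766.

\bibitem[FKM23]{FKM}
E.~Feigin, A.~Khoroshkin, and I.~Makedonskyi.
\newblock Parahoric Lie algebras and parasymmetric Macdonald polynomials.
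\newblock arXiv:2311.12673.

\bibitem[FKMO23]{FKMO}
E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, and D.~Orr.
\newblock Peter--Weyl theorem for Iwahori groups and highest weight categories.
\newblock arXiv:2307.02124.

\bibitem[FL04]{FL04}
B.~Feigin and S.~Loktev.
\newblock Multi-dimensional Weyl modules and symmetric functions.
\newblock {\em Comm. Math. Phys.}, 251(3):427--445, 2004.

\bibitem[FMS13]{FMS}
G.~Fourier, N.~Manning, and A.~Savage.
\newblock Global Weyl modules for equivariant map algebras.
\newblock arXiv:1303.4437.

\bibitem[Kho13]{Kho}
A.~Khoroshkin.
\newblock Highest weight categories and Macdonald polynomials.
\newblock arXiv:1312.7053.

\bibitem[Kod10]{Kod}
R.~Kodera.
\newblock Extensions between finite-dimensional simple modules over a generalized current Lie algebra.
\newblock {\em Transform. Groups}, 15(2):371--388, 2010.

\bibitem[Lau13]{Lau}
M.~Lau.
\newblock Representations of twisted current algebras.
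\newblock arXiv:1308.4188.

\bibitem[MNS15]{MNS}
N.~Manning, E.~Neher, and H.~Salmasian.
\newblock Integrable representations of root-graded Lie algebras.
\newblock arXiv:1509.06784.

\bibitem[NS11]{NS}
E.~Neher and A.~Savage.
\newblock Extensions and block decompositions for finite-dimensional representations of equivariant map algebras.
\newblock arXiv:1103.4367.

\bibitem[NSS12]{NSS}
E.~Neher, A.~Savage, and P.~Senesi.
\newblock Irreducible finite-dimensional representations of equivariant map algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 364(5):2619--2646, 2012.

\end{thebibliography}

\end{document}
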